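\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dt}{\,\frac{dt}{t}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Maximal Function Characterizations
of Hardy Spaces Associated to Higher Order Elliptic Operators
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 42B30;
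Secondary: 42B25, 35J30, 47D06.
\endgraf {\it Key words and phrases}. higher order elliptic operator,
Hardy space, maximal function, square function, contraction semigroup,
off-diagonal estimate.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}
{\small {\bf Abstract}\quad Let $L$ be a homogeneous elliptic operator of order
$2m$ in divergence form on $\mathbb{R}^n$, whose coefficients are complex,
bounded and measurable. Cao, Mayboroda and Yang proved that, for $0<p<p_+(L)$,
the Hardy space $H_L^p(\mathbb{R}^n)$ is characterized by the radial and the
non-tangential maximal functions of the semigroup $\{e^{-tL}\}_{t>0}$. This
article gives a short proof of their theorem. The square function is estimated
by telescoping an elementary inequality for holomorphic contraction semigroups,
and the maximal function by splitting the Calder\'on reproducing formula into
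two pieces. No Caccioppoli inequality, molecular decomposition or interpolation
of Hardy spaces is needed. The proof also allows pointwise ellipticity to be
replaced by the G{\aa}rding inequality.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Fix $m,n\in\nn$ and functions $a_{\alpha,\beta}\in L^\infty(\rn;\cc)$, indexed by
the multi-indices of length $m$, and consider the operator
\begin{equation}\label{eL}
L:=(-1)^m\sum_{|\alpha|=|\beta|=m}
\partial^\alpha\big(a_{\alpha,\beta}\,\partial^\beta\big).
\end{equation}
We assume the G{\aa}rding inequality $(\mathcal{E}_0)$, which is recalled in
Subsection \ref{s2.1} along with the stronger pointwise condition
$(\mathcal{E}_1)$. Our purpose is to give a short proof of the theorem of Cao,
Mayboroda and Yang \cite{cmy} which describes the Hardy spaces of $L$ by maximal
functions.

For the classical Hardy spaces, the equivalence of the maximal function and the
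area function is due to Burkholder, Gundy and Silverstein \cite{bgs} when $n=1$,
and to Fefferman and Stein \cite{fs} in general. For $L$ as in \eqref{eL} with
$m=1$, it was proved by Hofmann and Mayboroda \cite{hm} for $p=1$, and by Jiang
and Yang \cite{jy} for $p\in(0,1]$. The Hardy spaces of higher order operators
were studied in \cite{cy,ddy}. The question of a maximal function
characterization was raised in \cite{ddy} and settled in \cite{cmy}.

To state the result, for $t,r\in(0,\infty)$ and $x\in\rn$, put
\[
P_t:=e^{-t^{2m}L},\qquad Q_t:=t^{2m}Le^{-t^{2m}L},\qquad
A_{r,t}(h)(x):=\bigg\{\frac1{|B(x,t)|}\int_{B(x,t)}|h(y)|^r\,dy\bigg\}^{1/r},
\]
and write $A_t:=A_{2,t}$. The \emph{square function}, the \emph{radial maximal
function} and the \emph{non-tangential maximal function} of $f\in L^2(\rn)$ are,
respectively,
\begin{gather*}
S_L(f)(x):=\bigg\{\int_0^\infty\big[A_t(Q_tf)(x)\big]^2\dt\bigg\}^{1/2},\\
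\cR_L(f)(x):=\sup_{t>0}A_t(P_tf)(x),\qquad
\cN_L(f)(x):=\sup_{t>0}\,\sup_{|y-x|<t}A_t(P_tf)(y).
\end{gather*}
Up to the factor $|B(0,1)|^{1/2}$, these are the functions $S_L(f)$,
$\cR_{h,L}(f)$ and $\cN_{h,L}(f)$ of \cite{cmy}.

\begin{definition}\label{d1}
For $p\in(0,2]$, the \emph{Hardy space} $H^p_L(\rn)$ is the completion of
$\{f\in L^2(\rn):S_L(f)\in L^p(\rn)\}$ for the quasi-norm
$\|S_L(f)\|_{L^p(\rn)}$. For $p\in(2,\infty)$, it is the dual of
$H^{p'}_{L^*}(\rn)$, where $L^*$ is the adjoint of $L$ and $1/p+1/p'=1$.
\end{definition}

\begin{definition}\label{d2}
For $p\in(0,\infty)$ and $\mathcal{T}\in\{\cR_L,\cN_L\}$, the space
$H^p_{\mathcal{T}}(\rn)$ is the completion of
$\{f\in L^2(\rn):\mathcal{T}(f)\in L^p(\rn)\}$ for the quasi-norm
$\|\mathcal{T}(f)\|_{L^p(\rn)}$.
\end{definition}

Denote by $p_-(L)$ and $p_+(L)$ the infimum and the supremum of the exponents
$q\in[1,\infty]$ for which the operators $e^{-tL}$, $t>0$, are uniformly bounded
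on $L^q(\rn)$.

\begin{theorem}\label{main}
Let $L$ be as in \eqref{eL} and satisfy $(\mathcal{E}_0)$, and let
$p\in(0,p_+(L))$. Then
\[
H^p_L(\rn)=H^p_{\cN_L}(\rn)=H^p_{\cR_L}(\rn)
\]
with equivalent quasi-norms.
\end{theorem}

Under the stronger hypothesis $(\mathcal{E}_1)$, this is
\cite[Theorem 1.4]{cmy}. The proof of Theorem \ref{main} is given in Section
\ref{s3}.

We first recall how the earlier proofs work. Following \cite{fs,hm}, the argument
of \cite{cmy} bounds $S_L(f)$ by the area function of $(t\nabla)^mP_tf$, and
bounds the latter by $\cN_L(f)$ through an integration by parts against a smooth
cut-off function of a sawtooth region. Both steps rest on a higher order
parabolic Caccioppoli inequality, and the second one uses $(\mathcal{E}_1)$. The
converse estimate is deduced from the molecular decomposition of $H^p_L(\rn)$,
the $L^p$ theory of $S_L$ and complex interpolation. Lin, Yang, Yang and Yuan
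\cite{lyyy} extended the theorem to ball quasi-Banach function spaces by a
good-$\lambda$ inequality and extrapolation, again using the Caccioppoli
inequality. For time dependent coefficients, the gradient area function and the
maximal function are compared in \cite{amp} and, in higher order, in \cite{z},
where the bound for the area function with $p\in[1,2)$ also assumes pointwise
ellipticity. For second order equations, there is in addition the cut-off method
of Merryfield \cite{me}; see \cite{llsy} for a recent version.

The present proof takes no spatial derivatives. It starts from the inequality
\begin{equation}\label{eintro}
\|P_th\|_{L^2(\rn)}^2+\delta^2\|Q_th\|_{L^2(\rn)}^2\le\|h\|_{L^2(\rn)}^2,
\end{equation}
which is a consequence of Parseval's identity on a circle of complex times. Since
\eqref{eintro} holds for every $h\in L^2(\rn)$, it can be applied to $P_tf$
multiplied by the characteristic function of a slice of the sawtooth region. The
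terms containing $P_t$ then telescope, and the single error term is controlled by
off-diagonal estimates. This bounds $S_L(f)$ on the base of the region
(Proposition \ref{pS}). The same estimate for the error, applied to the
Calder\'on reproducing formula, bounds $\cR_L(f)$ there (Proposition \ref{pR}).
One integration over level sets gives both inequalities for all $p\in(0,2)$ at
once, and the case $p>2$ follows by duality. The results from the literature that
we use are the standard properties of the semigroup in Proposition \ref{pknown},
which are also the starting point of \cite{cmy}, and the Hardy--Littlewood
maximal theorem.

Several of the ideas are classical. Sawtooth regions, the form of the
distributional inequality and the use of small powers of the maximal operator come
from \cite{fs}. Telescoping a stopped $L^2$ norm imitates the martingale arguments
of Burkholder and Gundy \cite{bg}. Without localization, the resulting quadratic
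estimate is well known; see McIntosh \cite{mc} and, for discrete time, Le Merdy
\cite{lm}. The error term is summed as in the theory of the Marcinkiewicz
integral. Cutting the reproducing formula along tents goes back to Calder\'on
\cite{ca} and to Coifman, Meyer and Stein \cite{cms}; Song and Yan \cite{sy} used
it to obtain the maximal function characterization for self-adjoint operators with
Gaussian kernel bounds. What we believe to be new is the use of \eqref{eintro}
with a sharp cut-off in place of the integration by parts, and the reduction of
both directions to one estimate, Lemma \ref{lod}.

We close this section with some notation. Set $\nn:=\{1,2,\ldots\}$ and
$\mathbb{Z}_+:=\nn\cup\{0\}$. We write $\|\cdot\|_p$ for the quasi-norm of
$L^p(\rn)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\rn)$,
$B(x,t)$ for the open ball, and $\one_E$ for the characteristic function of $E$.
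The symbol $X\ls Y$ stands for $X\le CY$, where $C$ depends only on $n$, $L$ and
the exponents and integer parameters in use. In particular, $C$ never depends on
the functions, on the scales $s,t$, on the level $\lambda$, or on the closed set
$F$ below. The symbol $X\sim Y$ stands for $X\ls Y\ls X$.

\section{The semigroup and its maximal functions}\label{s2}

In Subsection \ref{s2.1}, we define $L$, state the known facts that we need and
prove \eqref{eintro}. In Subsection \ref{s2.2}, we put the off-diagonal estimates
in a weighted form and compare $\cR_L(f)$, $\cN_L(f)$ and $f$.

\subsection{Higher order elliptic operators}\label{s2.1}

For $f,g$ in the Sobolev space $W^{m,2}(\rn)$, let
\[
\mathfrak{a}(f,g):=\sum_{|\alpha|=|\beta|=m}\int_\rn a_{\alpha,\beta}\,
\partial^\beta f\,\overline{\partial^\alpha g}\,dx.
\]

\noindent{\bf Condition $(\mathcal{E}_0)$.} For some $\lambda_0>0$ and all
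$f\in W^{m,2}(\rn)$, one has
$\Re\,\mathfrak{a}(f,f)\ge\lambda_0\sum_{|\alpha|=m}\|\partial^\alpha f\|_2^2$.

\medskip

\noindent{\bf Condition $(\mathcal{E}_1)$.} For some $\lambda_1>0$, almost every
$x$ and all complex vectors $\xi=\{\xi_\alpha\}_{|\alpha|=m}$, one has
$\Re\sum_{\alpha,\beta}a_{\alpha,\beta}(x)\xi_\beta\overline{\xi_\alpha}
\ge\lambda_1|\xi|^2$.

\medskip

Clearly $(\mathcal{E}_1)$ implies $(\mathcal{E}_0)$. From now on, only
$(\mathcal{E}_0)$ is assumed. The form $\mathfrak{a}$ is then densely defined,
closed and sectorial, and $L$ is the associated operator in $L^2(\rn)$. The adjoint
$L^*$ is an operator of the same kind, so every statement about $L$ applies to it.
By duality, $p_-(L^*)=[p_+(L)]'$. By $(\mathcal{E}_0)$, both $L$ and $L^*$ are
injective, and hence both have dense range.

Part (i) of the next proposition is \cite[Chapter IX, Theorem 1.24]{ka}. For
part (ii), see \cite[pp.\,66--67]{au} and \cite[Theorem 3.2]{ddy}.

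\begin{proposition}[\cite{ka,au,ddy}]\label{pknown}
Let $L$ be as in \eqref{eL} and satisfy $(\mathcal{E}_0)$.
\begin{itemize}
\item[\rm(i)] The semigroup $\{e^{-tL}\}_{t\ge0}$ is strongly continuous on
$L^2(\rn)$ and, for some $\theta\in(0,\pi/2)$, extends to a holomorphic semigroup
of contractions on $\{z\ne0:|\arg z|<\theta\}$.
\item[\rm(ii)] One has $p_-(L)<2<p_+(L)$. For $r\in(p_-(L),2]$ and
$j\in\mathbb{Z}_+$, there are $C,c>0$ such that, for all $\tau>0$, all closed sets
$E,E'\subset\rn$ and all $h\in L^2(\rn)\cap L^r(\rn)$ supported in $E$,
\[
\big\|(\tau L)^je^{-\tau L}h\big\|_{L^2(E')}\le C\tau^{\frac n{2m}(\frac12-\frac1r)}
\exp\bigg\{-c\bigg[\frac{\dist(E,E')}{\tau^{1/(2m)}}\bigg]^{\frac{2m}{2m-1}}\bigg\}
\|h\|_r.
\]
\end{itemize}
\end{proposition}

For each $J\in\nn$, there is a constant $c_J>0$ for which the \emph{Calder\'on
reproducing formula}
\begin{equation}\label{ecal}
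f=\lim_{\epsilon\to0}\,c_J\int_\epsilon^{1/\epsilon}Q_t^{J+1}f\dt
\quad\text{in }L^2(\rn)
\end{equation}
holds for all $f\in L^2(\rn)$. Indeed, for a suitable $c_J$ and a polynomial $q$
with $q(0)=1$, the operator $c_JQ_t^{J+1}/t$ is the derivative of
$-q(t^{2m}L)P_t^{J+1}$. The family $q(t^{2m}L)P_t^{J+1}$ is uniformly bounded. It
tends to the identity on the domain of $L$ as $t\to0$, and to $0$ on the range of
$L$ as $t\to\infty$, and both subspaces are dense.

Fix $\delta\in(0,\sin\theta)$ and $\kappa:=2^{1/(2m)}$, and define
\[
U_th:=(P_th,\ \delta Q_th)\in L^2(\rn;\cc^2).
\]
By the semigroup law,
\begin{equation}\label{elaw}
|U_tP_tf|^2=|P_{\kappa t}f|^2+\frac{\delta^2}4|Q_{\kappa t}f|^2.
\end{equation}
We also note that, for every bounded measurable $e:(0,\infty)\to[0,\infty)$ and
$0<\epsilon<T<\infty$,
\begin{equation}\label{etel}
\int_\epsilon^T[e(t)-e(\kappa t)]\dt
=\int_\epsilon^{\kappa\epsilon}e(t)\dt-\int_T^{\kappa T}e(t)\dt
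\le\int_\epsilon^{\kappa\epsilon}e(t)\dt.
\end{equation}

\begin{lemma}\label{lU}
For all $h\in L^2(\rn)$ and $t>0$, one has $\|U_th\|_2\le\|h\|_2$. Moreover, for
all $f\in L^2(\rn)$,
\begin{equation}\label{equad}
\int_0^\infty\|Q_tf\|_2^2\dt\ls\|f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{pknown}(i), the $L^2(\rn)$-valued function
\[
\zeta\mapsto e^{-t^{2m}(1+\delta\zeta)L}h=P_th-\zeta\,\delta Q_th+\cdots
\]
is holomorphic near the closed unit disc, and its norm is at most $\|h\|_2$. By
Parseval's identity on the unit circle, the sum of the squared norms of its Taylor
coefficients is at most $\|h\|_2^2$. Keeping the first two terms proves the first
assertion. Taking $h=P_tf$ and using \eqref{elaw}, we obtain
\[
\frac{\delta^2}{4}\|Q_{\kappa t}f\|_2^2\le\|P_tf\|_2^2-\|P_{\kappa t}f\|_2^2,
\]
and \eqref{equad} follows from \eqref{etel}.
\end{proof}

\subsection{Averages and maximal functions}\label{s2.2}

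For $r,t\in(0,\infty)$, let
\[
\cM_{r,t}(h):=\sup_{s\ge t}A_{r,s}(h)\quad\text{and}\quad
\cM_r(h):=\sup_{s>0}A_{r,s}(h).
\]
By the Hardy--Littlewood theorem, $\cM_r$ is bounded on $L^p(\rn)$ when $p>r$.
Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{efub}
\int_\rn|g|^2[A_t(h)]^2\,dx=\int_\rn[A_t(g)]^2|h|^2\,dx,\qquad
\int_\rn|gh|\,dx\le\int_\rn A_t(g)A_t(h)\,dx.
\end{equation}
In particular, $\|A_t(h)\|_2=\|h\|_2$. We also need two covering estimates: for
$h\in L^2(\rn)$ and $a\in(0,\infty)$,
\begin{equation}\label{ecov}
\cM_{2,t}(h)\ls\|A_t(h)\|_\infty,\qquad A_t(h)\ls A_{a,2t}\big(A_t(h)\big).
\end{equation}
For the first one, cover a ball of radius $s\ge t$ by $O((s/t)^n)$ balls of radius
$t$. For the second one, cover $B(y,t)$ by a bounded number of balls of radius
$t/2$ centered in it. One of them, say $B\subset B(y,2t)$, carries a fixed fraction
of $\int_{B(y,t)}|h|^2$. For every $x\in B$, we have $B\subset B(x,t)$ and hence
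$A_t(h)(y)\ls A_t(h)(x)$. Now take the $L^a$ average over $B$.

Given a nonempty closed set $F\subset\rn$, define
\begin{equation}\label{ew}
d(x):=\dist(x,F),\qquad w_t:=\frac t{t+d},\qquad\chi_t:=\one_{\{d\le2t\}}.
\end{equation}
Thus $\chi_t$ is the characteristic function of the slice at height $t$ of a
sawtooth region over $F$. We have $w_t=1$ on $F$, and $1/3\le w_t\le1$ where
$\chi_t=1$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{ew1}
w_t(x)\le\Big(1+\frac{|x-y|}t\Big)w_t(y),\quad\text{and so}\quad
A_t(w_t^Kh)\sim w_t^KA_t(h)\ \text{ for each }K\in\mathbb{R}.
\end{equation}
Direct computation also shows that
\begin{equation}\label{ew2}
w_t\le w_s\le\frac st\,w_t\ \text{ for }t\le s,\qquad
\int_0^{d(x)}w_t(x)\dt=(\log2)\,\one_{\rn\setminus F}(x).
\end{equation}

\begin{lemma}\label{lod}
Let $T_t:=(t^{2m}L)^je^{-kt^{2m}L}$ with $j\in\mathbb{Z}_+$ and $k\in\nn$, and let
$h,\varphi\in L^2(\rn)$.
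\begin{itemize}
\item[\rm(i)] If $r\in(p_-(L),2]$ and $K\in\mathbb{R}$, then
$A_t(w_t^KT_th)\ls\cM_{r,t}(w_t^Kh)$ everywhere in $\rn$.
\item[\rm(ii)] If $r\in(p_-(L^*),2]$ and $K\ge0$, then
\[
\int_\rn w_t^{K+1}\big|T_t\big((1-\chi_t)h\big)\big|\,|\varphi|\,dx
\ls\int_{\{d>t\}}w_t\,A_t(w_t^Kh)\,\cM_{r,t}(\varphi)\,dx.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in\rn$. Split $h$ according to the sets $B(x,2t)$ and
$B(x,2^{i+1}t)\setminus B(x,2^it)$, $i\in\nn$, and apply Proposition
\ref{pknown}(ii) with $\tau=kt^{2m}$ to each piece. For some $c>0$, this gives
\[
A_t(T_th)(x)\ls\sum_{i=0}^\infty e^{-c2^i}2^{in/r}A_{r,2^{i+1}t}(h)(x).
\]
By \eqref{ew1}, $w_t(x)^K\ls2^{i|K|}w_t(y)^K$ for $y\in B(x,2^{i+1}t)$.
Multiplying by $w_t(x)^K$ and summing the series, we obtain (i).

To prove (ii), put $z:=(1-\chi_t)h$. Choose $\psi$ with
$|\psi|=w_t^{K+1}|\varphi|$ such that the left-hand side equals
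$\langle T_tz,\psi\rangle$. By \eqref{efub},
\[
\langle T_tz,\psi\rangle=\langle z,T_t^*\psi\rangle
\le\int_\rn A_t(z)\,A_t(T_t^*\psi)\,dx.
\]
Here $A_t(z)\le A_t(h)$, and $A_t(z)=0$ on $\{d\le t\}$. Part (i), for $L^*$ and
the exponent $-K-1$, gives $A_t(T_t^*\psi)\ls w_t^{K+1}\cM_{r,t}(\varphi)$. In view
of \eqref{ew1}, this proves (ii).
\end{proof}

\begin{lemma}\label{lmax}
Let $f\in L^2(\rn)$. Then $|f|\le\cR_L(f)$ almost everywhere, and
\begin{itemize}
\item[\rm(i)] $\|\cN_L(f)\|_p\sim\|\cR_L(f)\|_p$ for all $p\in(0,\infty)$;
\item[\rm(ii)] $\|\cR_L(f)\|_p\sim\|f\|_p$ for all $p\in(p_-(L),\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $t\to0$, we have $|P_tf|^2\to|f|^2$ in $L^1(\rn)$. Hence
$[A_t(P_tf)]^2\to|f|^2$ in $L^1(\rn)$, and almost everywhere along a sequence.
This shows that $|f|\le\cR_L(f)$.

If $|x-y|<t$, then, by \eqref{ecov},
\[
A_t(P_tf)(y)\ls A_{p/2,\,2t}(\cR_L(f))(y)\ls A_{p/2,\,3t}(\cR_L(f))(x).
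\]
Thus $\cR_L(f)\le\cN_L(f)\ls\cM_{p/2}(\cR_L(f))$, which implies (i).

For (ii), choose $r$ with $p_-(L)<r<\min\{p,2\}$. Lemma \ref{lod}(i) with $K=0$
gives $\cR_L(f)\ls\cM_r(f)$, and $\cM_r$ is bounded on $L^p(\rn)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We first establish one $L^2(F)$ estimate for each direction of the theorem. In both
propositions, $F$ is an arbitrary nonempty closed subset of $\rn$, and $d$, $w_t$
and $\chi_t$ are as in \eqref{ew}. The first one is a localization of Lemma
\ref{lU}.

\begin{proposition}\label{pS}
Let $K\ge0$, $\lambda>0$ and $f\in L^2(\rn)$. If $A_t(w_t^KP_tf)\le\lambda$ on
$\rn$ for every $t>0$, then
\[
\int_F[S_L(f)]^2\,dx\ls\int_F|f|^2\,dx+\lambda^2|\rn\setminus F|.
\]
\end{proposition}

\begin{proof}
Let $e(t):=\|\chi_tP_tf\|_2^2$. For a fixed $t$, put $v:=P_tf$ and
$z:=(1-\chi_t)v$. Since $|\xi|^2\le|\xi-\eta|^2+2|\xi||\eta|$ for
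$\xi,\eta\in\cc^2$, we have
\[
|U_tv|^2\le|U_t(\chi_tv)|^2+2|U_tv|\,|U_tz|.
\]
Multiply by $\chi_{\kappa t}$ and integrate. Using \eqref{elaw} on the left, and
$\|U_t(\chi_tv)\|_2^2\le e(t)$ from Lemma \ref{lU} on the right, we find that
\begin{equation}\label{estep}
e(\kappa t)+\frac{\delta^2}4\|\chi_{\kappa t}Q_{\kappa t}f\|_2^2
\le e(t)+2\int_\rn\chi_{\kappa t}|U_tv|\,|U_tz|\,dx.
\end{equation}

To bound the last integral, let $\varphi:=w_t^K|U_tv|$. Lemma \ref{lod}(i) with
$r=2$, \eqref{ecov} and the hypothesis give
$A_t(\varphi)\ls\cM_{2,t}(w_t^Kv)\ls\lambda$. By \eqref{ecov} again,
$\cM_{2,t}(\varphi)\ls\lambda$. Since $\chi_{\kappa t}\ls w_t^{2K+1}$, Lemma
\ref{lod}(ii) with $r=2$ and $h=v$, applied to the two components of $U_t$, yields
\[
\int_\rn\chi_{\kappa t}|U_tv|\,|U_tz|\,dx
\ls\int_\rn w_t^{K+1}|U_tz|\,\varphi\,dx
\ls\lambda^2\int_{\{d>t\}}w_t\,dx.
\]

Now integrate \eqref{estep} over $(\epsilon,T)$ against $dt/t$. By \eqref{etel} and
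\eqref{ew2},
\[
\int_{\kappa\epsilon}^{\kappa T}\|\chi_tQ_tf\|_2^2\dt
\ls\int_\epsilon^{\kappa\epsilon}e(t)\dt+\lambda^2|\rn\setminus F|.
\]
As $t\to0$, we have $P_tf\to f$ in $L^2(\rn)$ and, because $F$ is closed,
$\chi_t\to\one_F$ pointwise. Thus $e(t)\to\int_F|f|^2\,dx$. Let $\epsilon\to0$ and
$T\to\infty$. The proposition follows, since \eqref{efub} and
$A_t(\one_F)\le\chi_t$ imply that
\[
\int_F[S_L(f)]^2\,dx\le\int_0^\infty\|\chi_tQ_tf\|_2^2\dt.\qedhere
\]
\end{proof}

The second proposition goes in the opposite direction.

\begin{proposition}\label{pR}
Let $K\ge0$ and $f\in L^2(\rn)$. Then
\[
\int_F[\cR_L(f)]^2\,dx\ls\int_0^\infty\|w_t^KQ_tf\|_2^2\dt=:\mathrm{I}.
\]
\end{proposition}

\begin{proof}
Fix an integer $J\ge K+1$ and an exponent $r$ with
$\max\{p_-(L),p_-(L^*)\}<r<2$. For $\epsilon\in(0,1)$, let
\[
G_t:=c_J\one_{(\epsilon,1/\epsilon)}(t)\,Q_tf,\qquad z_t:=(1-\chi_t)G_t,
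\]
\[
g:=\int_0^\infty Q_t^J(\chi_tG_t)\dt,\qquad b:=\int_0^\infty Q_t^Jz_t\dt.
\]
By \eqref{ecal}, $g+b\to f$ in $L^2(\rn)$ as $\epsilon\to0$. The operator $\cR_L$
is sublinear and, by Lemma \ref{lmax}(ii), bounded on $L^2(\rn)$. It therefore
suffices to prove, uniformly in $\epsilon$, that
\begin{equation}\label{egb}
\|g\|_2\ls\mathrm{I}^{1/2}\quad\text{and}\quad
\|\cR_L(b)\|_{L^2(F)}\ls\mathrm{I}^{1/2}.
\end{equation}

We have $\chi_t\ls w_t^K$ and $\|(Q_t^*)^J\varphi\|_2\ls\|Q_t^*\varphi\|_2$. Hence
the Cauchy--Schwarz inequality and \eqref{equad} for $L^*$ give, for all
$\varphi\in L^2(\rn)$,
\[
|\langle g,\varphi\rangle|
\ls\int_0^\infty\|w_t^KG_t\|_2\,\|Q_t^*\varphi\|_2\dt
\ls\mathrm{I}^{1/2}\|\varphi\|_2.
\]
This is the first estimate in \eqref{egb}.

For the second one, we introduce the function
\[
H:=\int_0^\infty w_t^{K+1}\big(|Q_t^Jz_t|+|P_t^Jz_t|\big)\dt.
\]
Let $s>0$. Since $P_sQ_t^J=(t/s)^{2mJ}(s^{2m}L)^JP_sP_t^J$, we can write
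$P_sb=P_sb_1+(s^{2m}L)^JP_sb_2$, where
\[
b_1:=\int_s^\infty Q_t^Jz_t\dt\quad\text{and}\quad
b_2:=\int_0^s\Big(\frac ts\Big)^{2mJ}P_t^Jz_t\dt.
\]
By \eqref{ew2} and $J\ge K+1$, we have $w_s^{K+1}\le w_t^{K+1}$ for $t\ge s$, and
$(t/s)^{2mJ}w_s^{K+1}\le w_t^{K+1}$ for $t\le s$. Consequently,
$w_s^{K+1}(|b_1|+|b_2|)\le H$ almost everywhere. If $x\in F$, then $w_s(x)=1$, so
\eqref{ew1} and Lemma \ref{lod}(i) with the exponent $K+1$ show that
$A_s(P_sb)(x)\ls\cM_r(H)(x)$. Taking the supremum over $s$ and using $r<2$, we get
\[
\|\cR_L(b)\|_{L^2(F)}\ls\|\cM_r(H)\|_2\ls\|H\|_2.
\]
Finally, for $\varphi\in L^2(\rn)$, Lemma \ref{lod}(ii), the Cauchy--Schwarz
inequality and \eqref{ew2} imply that
\begin{align*}
\int_\rn H|\varphi|\,dx
&\ls\int_0^\infty\!\int_{\{d>t\}}w_t\,A_t(w_t^KG_t)\,\cM_r(\varphi)\,dx\dt\\
&\le\bigg\{\int_0^\infty\|w_t^KG_t\|_2^2\dt\bigg\}^{1/2}
\bigg\{\int_\rn[\cM_r(\varphi)]^2\int_0^{d(x)}w_t^2\dt\,dx\bigg\}^{1/2}
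\ls\mathrm{I}^{1/2}\|\varphi\|_2.
\end{align*}
Thus $\|H\|_2\ls\mathrm{I}^{1/2}$, and \eqref{egb} is proved.
\end{proof}

It remains to choose $F$ and to integrate.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lmax}(i), $H^p_{\cN_L}(\rn)=H^p_{\cR_L}(\rn)$ for every $p$. For
$p\in(0,2]$, we show that
\begin{equation}\label{eequiv}
\|S_L(f)\|_p\sim\|\cR_L(f)\|_p\quad\text{for all }f\in L^2(\rn),
\end{equation}
where either side is finite if the other is. Then $H^p_L(\rn)$ and
$H^p_{\cR_L}(\rn)$ are completions of the same space for equivalent quasi-norms.

\smallskip

\emph{Case 1: $p=2$.} We have
$\|S_L(f)\|_2^2=\int_0^\infty\|Q_tf\|_2^2\,dt/t$. Hence \eqref{equad}, Lemma
\ref{lmax} and Proposition \ref{pR} with $F=\rn$ give
$\|S_L(f)\|_2\ls\|f\|_2\le\|\cR_L(f)\|_2\ls\|S_L(f)\|_2$.

\smallskip

\emph{Case 2: $p\in(0,2)$.} Let $\phi$ be one of the two functions $\cR_L(f)$ and
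$S_L(f)$, and let $\psi$ be the other one. Assuming that $\phi\in L^p(\rn)$, we
must prove that $\|\psi\|_p\ls\|\phi\|_p$. For $\lambda>0$, put
\[
a:=p/2,\qquad K:=n/a,\qquad\Phi:=\cM_a(\phi),\qquad F:=\{\Phi\le\lambda\}.
\]
The function $\Phi$ is lower semicontinuous, $\phi\le\Phi$ almost everywhere, and
$\|\Phi\|_p\ls\|\phi\|_p$. In particular, $F$ is closed and nonempty. If
$y\in\rn$ and $x$ is a point of $F$ nearest to $y$, then
$B(y,2t)\subset B(x,2t+d(y))$. Therefore
\begin{equation}\label{egrow}
A_{a,2t}(\phi)(y)\le\Big(1+\frac{d(y)}{2t}\Big)^{n/a}\Phi(x)
\le\lambda\,w_t(y)^{-K}.
\end{equation}
We claim that
\begin{equation}\label{eclaim}
\int_F\psi^2\,dx\ls\int_\rn\min\{\Phi,\lambda\}^2\,dx.
\end{equation}

Suppose first that $\phi=\cR_L(f)$. By \eqref{ew1}, \eqref{ecov} and
\eqref{egrow},
\[
A_t(w_t^KP_tf)\ls w_t^KA_{a,2t}(\phi)\le\lambda.
\]
Thus Proposition \ref{pS} applies with a constant multiple of $\lambda$. Since
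$|f|\le\phi\le\Phi$ almost everywhere, it gives \eqref{eclaim}.

Suppose next that $\phi=S_L(f)$, and let $W:=\min\{1,\lambda/\phi\}$. Then
$1/W\le1+\phi/\lambda$, so $A_{a,t}(1/W)\ls w_t^{-K}$ by \eqref{egrow}. H\"older's
inequality, applied to $1=W\cdot(1/W)$, gives $1\le A_t(W)A_{a,t}(1/W)$. Hence
$w_t^K\ls A_t(W)$. By Proposition \ref{pR} and \eqref{efub},
\[
\int_F\psi^2\,dx\ls\int_0^\infty\!\int_\rn[A_t(W)]^2|Q_tf|^2\,dx\dt
=\int_\rn W^2\phi^2\,dx=\int_\rn\min\{\phi,\lambda\}^2\,dx,
\]
and \eqref{eclaim} follows again.

From \eqref{eclaim} and Chebyshev's inequality, we obtain
\[
|\{\psi>\lambda\}|\le|\rn\setminus F|+\frac1{\lambda^2}\int_F\psi^2\,dx
\ls\frac1{\lambda^2}\int_\rn\min\{\Phi,\lambda\}^2\,dx.
\]
Since $0<p<2$, multiplying by $p\lambda^{p-1}$ and integrating yields
\[
\|\psi\|_p^p\ls\int_\rn\int_0^\infty\lambda^{p-3}\min\{\Phi,\lambda\}^2\,d\lambda\,dx
=\Big(\frac1p+\frac1{2-p}\Big)\|\Phi\|_p^p\ls\|\phi\|_p^p.
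\]
This proves \eqref{eequiv}.

\smallskip

\emph{Case 3: $p\in(2,p_+(L))$.} Here $p'\in(p_-(L^*),2)$. By Case 2 and Lemma
\ref{lmax}(ii), both applied to $L^*$,
\[
\|S_{L^*}(f)\|_{p'}\sim\|\cR_{L^*}(f)\|_{p'}\sim\|f\|_{p'}
\quad\text{for all }f\in L^2(\rn).
\]
Thus $H^{p'}_{L^*}(\rn)$ is the completion of $L^2(\rn)\cap L^{p'}(\rn)$ for a norm
equivalent to $\|\cdot\|_{p'}$; that is, $H^{p'}_{L^*}(\rn)=L^{p'}(\rn)$. By
Definition \ref{d1}, $H^p_L(\rn)=L^p(\rn)$. Lemma \ref{lmax}(ii) shows that also
$H^p_{\cR_L}(\rn)=L^p(\rn)$. All these identifications hold with equivalent norms,
and the proof of Theorem \ref{main} is complete.
\end{proof}

\begin{remark}
The particular form \eqref{eL} was used only to know that $L$ and $L^*$ are
injective and satisfy Proposition \ref{pknown}. Theorem \ref{main} therefore holds
for every operator with these properties. Moreover, the inequality
$\|S_L(f)\|_p\ls\|\cR_L(f)\|_p$ for $p\in(0,2]$ used the off-diagonal estimates
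only with $r=2$, that is, only the Davies--Gaffney estimates.
\end{remark}

\end{document}
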